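\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\textsc{On the Ternary Goldbach Problem in Arithmetic Progressions
without Exceptional Moduli}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that a large odd integer $n$ is a sum of three primes
$p_i\equiv a_i\ (q_i)$ for all admissible residues and \emph{all} moduli with
$[q_1,q_3],[q_2,q_3]\le n^{3/7-\eps}$. This covers two independent moduli, or
one common modulus, up to $n^{3/7-\eps}$. The asymptotic formula holds with a
power saving when $3/7$ is replaced by $1/3$, and under the Generalized Riemann
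Hypothesis when it is replaced by $1/2$. The unconditional proofs use the
recently established zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}

\section{Introduction and results}

\subsection{Preliminaries}

Let $n$ be a large odd integer and let $a_i$ mod $q_i$, $i=1,2,3$, be reduced
residue classes. We ask for primes with
\begin{equation}\label{eq}
 n=p_1+p_2+p_3,\qquad p_i\equiv a_i\ (q_i),\quad i=1,2,3.
\end{equation}
Let $R_3(n)$ be the sum of $\log p_1\log p_2\log p_3$ over the solutions.

Halupczok \cite{H1} evaluated $R_3(n)$ on average over
$q_1,q_2\le n^{1/2}(\log n)^{-B}$, with $q_3$ at most a power of $\log n$.
Such a mean value leaves every given triple of moduli undecided. Our main
result has no exceptions.

\begin{theorem}\label{T1}
Let $\eps>0$ and let $n\ge n_0(\eps)$ be odd. For all moduli with
\[
 [q_1,q_3]\le n^{3/7-\eps},\qquad [q_2,q_3]\le n^{3/7-\eps}
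\]
and all admissible $a_1,a_2,a_3$ we have
\[
 R_3(n)\ge\frac1{20}\cdot\frac{n^2\mathcal S_3(n)}{2\ph(q_1)\ph(q_2)\ph(q_3)}>0 .
\]
\end{theorem}

Here $\mathcal S_3(n)=\prod_p\sigma_p$ is the singular series. For large $j$,
the number $\sigma_p/p^j$ is the proportion of solutions of
$x_1+x_2+x_3\equiv n\ (p^j)$ among the triples of units mod $p^j$ with
$x_i\equiv a_i$ mod $(q_i,p^j)$.

\textbf{Definition.} As in \cite{H1}, the residues are \emph{admissible} if
$\mathcal S_3(n)>0$, that is, if there is no local obstruction.

The factors $\sigma_p$ are listed in \cite{H1}. In the admissible case,
$\sigma_p$ is the power of $p$ in $(q_1,q_2,q_3)$ if $p$ divides all three
moduli. Otherwise it is one of $1+(p-1)^{-1}$, $1-(p-1)^{-2}$, $1+(p-1)^{-3}$.
Hence
\begin{equation}\label{lower}
 \mathcal S_3(n)\gg(q_1,q_2,q_3).
\end{equation}

Three cases of Theorem \ref{T1} are worth noting:
\begin{itemize}
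\item arbitrary $q_1,q_2\le n^{3/7-2\eps}$ and $q_3\le n^{\eps}$, the setting of \cite{H1};
\item a common modulus $q_1=q_2=q_3\le n^{3/7-\eps}$;
\item three arbitrary moduli up to $n^{3/14-\eps}$.
\end{itemize}
The same method gives asymptotic formulas and a binary result.

\begin{theorem}\label{T2}
For every $\eps>0$ there is a $\delta>0$ such that
\[
 R_3(n)=\frac{n^2\mathcal S_3(n)}{2\ph(q_1)\ph(q_2)\ph(q_3)}\bigl(1+O(n^{-\delta})\bigr)
\]
for all moduli with $[q_1,q_3],[q_2,q_3]\le n^{1/3-\eps}$ and all admissible
residues. Under the Generalized Riemann Hypothesis (GRH), $1/3$ may be
replaced by $1/2$.
\end{theorem}

\begin{theorem}\label{T3}
For every $\eps>0$ there is a $\delta>0$ with the following property. If
$q\le x^{3/7-\eps}$ and $(a_1a_2,q)=1$, then all but $O(x^{1-\delta}/q)$ even
$n\le x$ with $n\equiv a_1+a_2\ (q)$ are sums of two primes
$p_i\equiv a_i\ (q)$. Under GRH, $3/7$ may be replaced by $1/2$.
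\end{theorem}

For a common modulus $q$, solubility of \eqref{eq} was known for all
$q\le n^{1/42}$ by Zhang and Wang \cite{ZW}, following Liu and Zhan \cite{LZ}.
Shao and Ter\"av\"ainen \cite{ST} treat almost all $q\le n^{1/4-\eps}$. Results
for almost all moduli and almost all residues are in \cite{H2,S}. Salmensuu
\cite{S} proved a qualitative form of Theorem \ref{T3} for all but a few prime
moduli up to $x^{5/24-\eps}$, with exponent $1/4$ under GRH. Tolev \cite{T}
extended the mean value theorem of \cite{H1} to a weighted sum over
$q_3\le n^{1/3}(\log n)^{-B}$. We do not prove the mean value theorem with three
moduli near $n^{1/2}$ that is suggested in \cite{H1}.

Besides standard tools we use three results. The first two are recent
preprints.
\begin{itemize}
\item[(Z)] No Dirichlet $L$-function has a zero with real part $>7/8$
(OpenAI \cite{O}).
\item[(D)] $\sum_{\chi\,(r)}N(\sigma,T,\chi)\ll(rT)^{7(1-\sigma)/3+o(1)}$ for
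$1/2\le\sigma\le1$, $T\ge2$ (Chen, Gupta and Li \cite{CGL}).
\item[(H)] Let $G=\sum_{l\le L}|\lambda(l)|^2$. The number of $\chi$ mod $r$ with
$|\sum_{l\le L}\lambda(l)\chi(l)|\ge V$ is
$\ll(rL)^{o(1)}(GLV^{-2}+G^3LrV^{-6})$ (Huxley, see \cite[Theorem 9.18]{IK}).
\end{itemize}
Insert (Z), (D) and the trivial zero count into the explicit formula. The zeros
contribute $\ll x^{o(1)}r^{-1}\max_{1/2\le\sigma\le7/8}x^\sigma r^{7(1-\sigma)/3}$, so
\begin{equation}\label{pnt}
 \sum_{\substack{p\le y\\ p\equiv b\,(r)}}\log p=\frac y{\ph(r)}
 +O\Bigl(\frac{x^{1-\delta}}r\Bigr)
 \qquad(y\le x,\ r\le x^{3/7-\eps/2},\ (b,r)=1).
\end{equation}
Under GRH this holds with $1/2$ in place of $3/7$. Thus Theorem \ref{T1}, and
Theorem \ref{T2} under GRH, cover the whole range of these prime number
theorems. The estimate (D) enters only through \eqref{pnt}. With Huxley's
classical density theorem instead, Theorems \ref{T1} and \ref{T3} hold with
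exponent $5/12$.

\textbf{Notation.} The number $\eps>0$ is small and fixed, and
$\eta:=\eps/100$. Implied constants, and positive constants $\delta$ which may
change from line to line, depend only on $\eps$. We write
$e(\alpha)=e^{2\pi i\alpha}$, $c_h$ for Ramanujan's sum, $\|\alpha\|$ for the
distance to $\Z$, and $M(\beta):=\sum_{m\le x}e(\beta m)$.

\subsection{Setting up the circle method}

We first restrict only two of the primes, to reduced classes $b_i$ mod $r_i$.
No assumption is made on $(r_1,r_2)$. Let $\theta\in\{1/3,3/7\}$, or let
$\theta=1/2$ and assume GRH. Put
\[
 Q:=x^{\theta-\eps},\qquad k:=r_1r_2 .
\]
For $r_1,r_2\le Q$ and $1\le P\le x^\eta$ define the major arcs
\[
 \mathfrak M:=\bigcup_{s\le P}\ \bigcup_{u\in\Z}
 \Bigl[\frac u{sk}-\frac Px,\ \frac u{sk}+\frac Px\Bigr],
\]
and let $\mathfrak m$ be the complement. The centres are the reduced fractions
$a/h$ with $h/(h,k)\le P$. Arcs with different centres are disjoint, since
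$2P^3k<x$. Both sets are invariant under translation by $1/k$.

\textbf{Definition.} A \emph{test pair} consists of functions $g_1,g_2$ on $\Z$
with periods $r_1,r_2$, where $g_i$ vanishes off the units mod $r_i$ and
$r_i^{-1}\sum_{m\,(r_i)}|g_i(m)|^2\le1$. A sequence $f\ll x^{o(1)}$ is
\emph{regular} if the following bounds hold uniformly for test pairs and
$y\le x$.
\begin{itemize}
\item[(A)] If $r_1,r_2\le Q$, $P\le x^\eta$, $\xi\in\mathfrak m$ and
$F(m):=g_1(m)g_2(m)e(\xi m)$, then
\[ \sum_{m\le y}f(m)F(m)\ll x^{1+o(1)}P^{-1/2}. \]
\item[(B)] Let $r_1,r_2\le x^\eta Q$, $u\in\Z$ and $G(m):=g_1(m)g_2(m)e(um/k)$.
Let $\langle G\rangle$ be the mean of $G$ over the units mod $k$, and
$F(m):=G(m)-\langle G\rangle\one_{(m,k)=1}$. Then
\[ \sum_{m\le y}f(m)F(m)\ll x^{1-\delta}. \]
\end{itemize}
Note that $|\langle G\rangle|\le k/\ph(k)$. Regular sequences may be added, and
by partial summation they may be multiplied by $\log m$.

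Let
\[
 S_i(\alpha):=\sum_{\substack{p\le x\\ p\equiv b_i\,(r_i)}}e(\alpha p)\log p,
 \qquad T(\alpha):=\sum_{\substack{m\le x\\ (m,k)=1}}f(m)e(\alpha m),
\]
and for $n=x$ put
$J(f):=\int_0^1S_1(\alpha)S_2(\alpha)T(\alpha)e(-n\alpha)\,d\alpha$.

\begin{theorem}\label{T4}
Let $f$ be regular and vanish on integers having a prime factor $\le x^{1/7}$.
For all $r_1,r_2\le Q$ we have
\[
 J(f)=\frac{\mathcal S}{\ph(r_1)\ph(r_2)}\sum_{m\le n}f(m)(n-m)
 +O\Bigl(\frac{n^{2-\delta}}{r_1r_2}\Bigr),
\]
where $\mathcal S$ is the singular series for the moduli $r_1,r_2,1$ and the
residues $b_1,b_2$.
\end{theorem}

Section 2 proves Theorem \ref{T4}. In Section 3 we construct a minorant for the
primes. Section 4 deduces Theorems \ref{T1} and \ref{T2} from three lemmas on
regular sequences, which are proved in Section 5. Section 6 treats the binary
problem.

\section{Evaluation on the major arcs}

\subsection{Separating the main term from the error term}

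Take $P=x^\kappa$, with $\kappa>0$ small in terms of $\eps$. Put
\[
 T^*\Bigl(\frac ah+\beta\Bigr):=\frac{\mu(h)}{\ph(h)}T(\beta)
\]
on the major arc with reduced centre $a/h$, put $T^*:=0$ on $\mathfrak m$, and let
$E:=T-T^*$. A pointwise bound for $E$ would be too weak for us. We use instead
that for every $\xi$ and all vectors $v_1,v_2$
\begin{equation}\label{op}
 \biggl|\sum_{u_1\,(r_1)}\sum_{u_2\,(r_2)}v_1(u_1)v_2(u_2)
 E\Bigl(\xi+\frac{u_1}{r_1}+\frac{u_2}{r_2}\Bigr)\biggr|
 \le\Delta\|v_1\|_2\|v_2\|_2,
\end{equation}
where $\Delta=x^{1+o(1)}P^{-1/2}$.

To prove this, let $\|v_i\|_2=1$. The functions
$g_i(m):=\one_{(m,r_i)=1}\sum_uv_i(u)e(um/r_i)$ form a test pair, and for
$\xi\in\mathfrak m$ the claim is (A). Now let $\xi=u/(sk)+\beta\in\mathfrak M$.
Restrict $g_1$ to the units mod $sr_1$, which changes nothing on the support of
$f$, and form $F$ as in (B) with the periods $sr_1,r_2$. For $h\mid sk$ and
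$(a,h)=1$, the mean of $e(am/h)$ over the units mod $sk$ is $\mu(h)/\ph(h)$. So
the sum in \eqref{op} equals $\sum_mf(m)F(m)e(\beta m)$. By (B) and partial
summation it is $\ll Px^{1-\delta}$, which suffices for small $\kappa$.

In the integral of $S_1S_2E\,e(-n\alpha)$ substitute
$\alpha=\xi+u_1/r_1+u_2/r_2$ and average over $u_1,u_2$. We have
\[
 S_1(\alpha)=e\Bigl(\frac{b_1u_1}{r_1}\Bigr)S_1\Bigl(\xi+\frac{u_2}{r_2}\Bigr),\qquad
 S_2(\alpha)=e\Bigl(\frac{b_2u_2}{r_2}\Bigr)S_2\Bigl(\xi+\frac{u_1}{r_1}\Bigr).
\]
By \eqref{op} and Cauchy--Schwarz the integral is in absolute value at most
\begin{equation}\label{err}
 \frac\Delta k\Bigl(r_2\int_0^1|S_1|^2\Bigr)^{1/2}
 \Bigl(r_1\int_0^1|S_2|^2\Bigr)^{1/2}\ll\frac{x^{2+o(1)}}{kP^{1/2}} .
\end{equation}
The remaining part of $J(f)$ is
\begin{equation}\label{main}
 \sum_{h/(h,k)\le P}\frac{\mu(h)}{\ph(h)}
 \int_{-P/x}^{P/x}T(\beta)U_h(\beta)e(-n\beta)\,d\beta,
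\end{equation}
where
\[
 U_h(\beta):=\sum_{\substack{p_1,p_2\le x\\ p_i\equiv b_i\,(r_i)}}
 c_h(p_1+p_2-n)\,e(\beta(p_1+p_2))\log p_1\log p_2 .
\]

\subsection{The singular series}

If a prime divides $r_1$, $r_2$ and $n-b_1-b_2$, then $J(f)=\mathcal S=0$. So
assume that there is no such prime. Only squarefree $h$ matter.

\textbf{Case 1: $h>P^3$.} We use $|c_h(v)|\le\sum_{d\mid(h,v)}d$. Suppose that
$d\mid h$ divides $p_1+p_2-n$, and put $d_2:=(d,r_1)$, $d_1:=d/d_2$. Then
$(d_2,r_2)=(d_1,r_1)=1$. Hence $p_2$ is determined mod $r_2d_2$, and given
$p_2$, the prime $p_1$ is determined mod $r_1d_1$. Both moduli are at most
$Pk\le x$, so there are $\ll x^2/(kd)$ such pairs. Therefore
$U_h\ll x^{2+o(1)}/k$.

In this case $(h,k)>P^2$, so $\sum1/\ph(h)\ll x^{o(1)}P^{-2}$. The integral of
$|T|$ is $\ll x^{o(1)}P$. The contribution to \eqref{main} is thus
$\ll x^{2+o(1)}/(kP)$.

\textbf{Case 2: $h\le P^3$.} Split $p_i$ into classes mod $[r_i,h]$. By
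\eqref{pnt} and partial summation,
\[
 U_h(\beta)=\frac{\gamma(h)M(\beta)^2}{\ph(r_1)\ph(r_2)}
 +O\bigl(P^{O(1)}x^{2-\delta}/k\bigr).
\]
Here $\gamma(h)$ is the mean of $c_h(x_1+x_2-n)$ over the units $x_i$ mod $h$
with $x_i\equiv b_i$ mod $(h,r_i)$. The error is acceptable for small $\kappa$.

The function $\gamma$ is multiplicative. If $\pi_p$ is the proportion of these
pairs mod $p$ with $x_1+x_2\equiv n\ (p)$, then $\gamma(p)=p\pi_p-1$. It follows
that
\[
 1-\frac{\gamma(p)}{p-1}=\sigma_p,\qquad
 |\gamma(p)|\le1\ \ (p\mid k),\qquad |\gamma(p)|\le\frac1{p-1}\ \ (p\nmid k).
\]
So $\sum_{h\ge1}\mu(h)\gamma(h)/\ph(h)=\mathcal S$, and the sum of the absolute
values is $\ll x^{o(1)}$. Every $h$ missing from Case 2 exceeds $P$, and these
terms add up to at most
\[
 \sum_{d\mid k}\frac1{\ph(d)}\sum_{s>P/d}\frac1{\ph(s)^2}\ll\frac{x^{o(1)}}P .
\]
Finally $M(\beta)\ll\|\beta\|^{-1}$ gives
\[
 \int_{-P/x}^{P/x}T(\beta)M(\beta)^2e(-n\beta)\,d\beta
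 =\sum_{m\le n}f(m)(n-m)+O(x^{2+o(1)}/P).
\]
We have dropped the condition $(m,k)=1$, which excludes only $O(x^{6/7})$
integers from the support of $f$. With \eqref{err} this proves Theorem
\ref{T4}. \hfill$\square$

\section{A minorant from sieve methods}

The construction is in the spirit of Harman's sieve \cite{Ha}. We work with a
truncated M\"obius sum, as do Ford and Maynard \cite{FM}.

For $\theta\in\{1/3,3/7\}$ put $z:=x^{1-2\theta}$. Let $\Psi$ be the indicator
function of the squarefree integers without prime factors $\le z$, and let
\[
 H(m):=\sum_{d\mid m,\ d<\sqrt m}\mu(d).
\]
Then $H(p)=1$. Pairing $d$ with $m/d$ shows that $H(m)=0$ if $\mu(m)=1$. So for
$\theta=1/3$ the function $\Psi H$ on $[1,x]$ is the indicator function of the
primes in $(z,x]$.

In the rest of this section $\theta=3/7$, so $z=x^{1/7}$. If $m\le x$ and
$\Psi(m)=1$, write the prime factors of $m$ as $m^{u_i/7}$ with
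\[
 1<u_1<u_2<\cdots,\qquad \sum u_i=7 .
\]
There are at most six. Define two sets of such $m$:
\begin{align*}
 \mathcal G_3&:\ \text{three prime factors},&&u_3\ge3,\quad u_2+u_1/2\ge3;\\
 \mathcal G_5&:\ \text{five prime factors},&&u_4+u_5\ge3,\quad u_3+u_4\ge12/5.
\end{align*}
Let $K(m)$ be the number of pairs $(u_i,u_j)$ in the union of the triangles
\begin{align*}
 \mathcal R_1&:=\{(u,v):4/3<u<v<3/2\},\\
 \mathcal R_2&:=\{(u,v):u<v,\ u+v<12/5,\ 2u+v>7/2\}.
\end{align*}
We set
\[
 \rho:=\Psi H-6\Psi K-H\one_{\mathcal G_3\cup\mathcal G_5}.
\]

\begin{lemma}\label{L1}
We have $\rho(m)\le1$ if $m$ is prime and $\rho(m)\le0$ otherwise. Uniformly
for $y\le x$,
\[
 \sum_{m\le y}\rho(m)\log m\ge0.053\,y+o(x).
\]
\end{lemma}

\textbf{Proof.} For the first claim only three and five prime factors need
attention. With three prime factors, $H=-2$ if $u_3<7/2$, as is the case on
$\mathcal G_3$, and $H=0$ otherwise.

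With five prime factors, $H=6-2j$, where $j$ is the number of pairs of the $u_i$
with sum $>7/2$. Any two such pairs intersect, so $j\le4$ and $-2\le H\le6$.
Suppose that $H>0$ and $m\notin\mathcal G_5$. Then $j\le2$, so $u_2+u_5<7/2$, and
hence $2u_3+u_4>7/2$. If $u_4+u_5<3$, then $u_4<3/2$ and $u_3>4/3$, so
$(u_3,u_4)\in\mathcal R_1$. Otherwise $u_3+u_4<12/5$ and
$(u_3,u_4)\in\mathcal R_2$. In both cases $K\ge1$, so $\rho\le0$.

For the second claim we may assume $y\ge x/\log^2x$. We count by the prime
number theorem, in units of $y/\log x$ and up to $o(1)$. The primes contribute $1$.

\emph{Three prime factors.} Since
$7/(u_1u_2u_3)=\sum_{i<j}1/(u_iu_j)$, twice the number of $m$ with $u_3<7/2$ is
\[
 \iint\limits_{\substack{1\le u,v\le7/2\\ 7/2\le u+v\le6}}\frac{du\,dv}{uv}
 \le\log^2\frac72-\frac98\cdot\frac49-\frac12\cdot\frac{36}{361}<1.0196 .
\]
Here we applied Jensen's inequality to the two corner triangles removed from the
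square. From this loss we recover twice the number of elements of
$\mathcal G_3$. This set corresponds to $1\le u_1\le2$, $3\le u_3\le4-u_1/2$,
where $u_2u_3\le3(4-u_1)$. So we recover at least
\[
 14\int_1^2\frac{1-u/2}{3u(4-u)}\,du=\frac76\log\frac43>0.3356 .
\]

\emph{Five prime factors.} The simplex $u_i\ge1$, $\sum u_i=7$ has volume $2/3$
in the coordinates $u_1,\dots,u_4$, and $\prod u_i\ge3$ on it. As $H\ge-2$, the
loss is at most $2\cdot\frac7{5!}\cdot\frac23\cdot\frac13<0.026$.

\emph{The term $6\Psi K$.} Buchstab's function satisfies $\omega(t)<0.6$ for
$t\ge2$. The triangle $\mathcal R_2$ has area $1/300$, and $uv\ge49/36$ on it.
The loss is therefore
\[
 42\iint_{\mathcal R_1\cup\mathcal R_2}\omega(7-u-v)\frac{du\,dv}{uv}
 \le25.2\Bigl(\frac12\log^2\frac98+\frac{36}{49\cdot300}\Bigr)<0.2366 .
\]
It remains to note that $1-1.0196+0.3356-0.026-0.2366>0.053$. \hfill$\square$

\section{The conclusion with Lemma \ref{L1}}

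A \emph{monomial condition} on positive integer variables is an inequality
between two monomials of bounded degree, or between such a monomial and a
constant. Let $\varpi(p^j):=1/j$ for prime powers $p^j\le z$, and $\varpi:=0$
elsewhere. Put $\varpi_j:=\varpi^{*j}/j!$, where $*$ is Dirichlet convolution.
Comparison with $\zeta=\exp(\log\zeta)$ shows that $0\le\varpi_j\le1$. We say
that the $\varpi_j$ and the indicator function of the primes are of \emph{prime
type}.

The following three lemmas are proved in the next section. In the first two,
$\theta\in\{1/3,3/7\}$.

\begin{lemma}\label{L2}
Let $\nu\ll1$ and $|\lambda_i|\le1$. Let $f(m)$ be the sum of
$\lambda_1(l_1)\cdots\lambda_\nu(l_\nu)$ over the factorizations
$m=l_1\cdots l_\nu$ satisfying $O(1)$ monomial conditions. Assume that every such
factorization with nonzero weight and $x^{1-\eta}<m\le x$ has a subproduct in
$[m^{\theta-\eta},m^{1-\theta+\eta}]$. Assume also that its factors can be grouped
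into three products $m^{t_1},m^{t_2},m^{t_3}$, with weights of prime type in the
third group, such that
\begin{itemize}
\item[(i)] $t_1\ge\theta-\eta$, \ $t_2+t_3/2\ge\theta-\eta$, \
$\eta\le t_3\le\theta+2\eta$, \ or
\item[(ii)] $\theta=3/7$, \ $t_1,t_2\ge12/35$, \ $1/7\le t_3\le1/5$.
\end{itemize}
Then $f$ is regular.
\end{lemma}

In case (i) the first group is itself a subproduct of the required size.

\begin{lemma}\label{L3}
Let $0\le\nu\le3$. Let $N(m)$ count the divisors $p_1\cdots p_\nu<\sqrt m$ of $m$,
with $p_1<\dots<p_\nu$, that satisfy $O(1)$ monomial conditions in
$p_1,\dots,p_\nu,m$. Then $\Psi N$ is regular.
\end{lemma}

\begin{lemma}\label{L4}
Let $f_0(m):=\log m$ for primes $m>\sqrt x$, and $f_0(m):=0$ otherwise. Under GRH,
$f_0$ is regular for $\theta=1/2$.
\end{lemma}

Let $\theta=3/7$. By Lemma \ref{L3}, $\Psi H$ and $\Psi K$ are regular. The sets
$\mathcal G_3,\mathcal G_5$ split by monomial conditions into $O(1)$ parts on which
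$H$ is constant. On $\mathcal G_3$, Lemma \ref{L2}(i) applies with
$7(t_1,t_2,t_3)=(u_3,u_2,u_1)$. On $\mathcal G_5$ we have $3\le u_4+u_5\le4$ and
$u_2+u_5\ge5/2$, so Lemma \ref{L2}(ii) applies with
$7(t_1,t_2,t_3)=(u_2+u_5,u_3+u_4,u_1)$. Hence $\rho\log$ is regular.

For $\theta=1/3$, Lemma \ref{L3} shows that $\Psi H\log$ is regular. So is $f_0$,
since the integers $m\le\sqrt x$ are negligible by paragraph 5.1 below.

\medskip
\textbf{Proof of Theorems \ref{T1} and \ref{T2}.} Take $x=n$ and
$r_i:=[q_i,q_3]$. Sort the solutions of \eqref{eq} by the classes $b_i$ of $p_i$
mod $r_i$, $i=1,2$. The three congruences become
\[
 b_1\equiv a_1\ (q_1),\qquad b_2\equiv a_2\ (q_2),\qquad b_1+b_2\equiv n-a_3\ (q_3).
\]
This system has $r_1r_2(q_1,q_2,q_3)/(q_1q_2q_3)$ solutions. Sum Theorem \ref{T4}
over the reduced ones. By \eqref{lower} the total error is
$\ll n^{2-\delta}\mathcal S_3(n)/(q_1q_2q_3)$. For the main terms we have
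\[
 \sum_{b_1,b_2}\frac{\mathcal S}{\ph(r_1)\ph(r_2)}
 =\frac{\mathcal S_3(n)}{\ph(q_1)\ph(q_2)\ph(q_3)} .
\]
Indeed, both sides are the limit, as $W=j!\to\infty$, of $W/\ph(W)^3$ times the
number of triples of units mod $W$ with sum $n$ and $x_i\equiv a_i\ (q_i)$.

For $f=\rho\log$, Lemma \ref{L1} gives $R_3(n)\ge\sum_{b_1,b_2}J(f)$ and
$\sum f(m)(n-m)\ge(0.053+o(1))n^2/2$. This proves Theorem \ref{T1}.

For $f=f_0$ we have $\sum f(m)(n-m)=n^2/2+O(n^{2-\delta})$ by \eqref{pnt}. The
omitted solutions with $p_3\le\sqrt n$ have weight $\ll n^{3/2+o(1)}/[r_1,r_2]$
for each pair $b_1,b_2$. Those with $p_1\mid r_1$ or $p_2\mid r_2$ have total weight
$\ll n^{1+o(1)}(1/r_1+1/r_2)$. Both bounds are $\ll n^{2-\delta}/(r_1r_2)$, and
Theorem \ref{T2} follows. \hfill$\square$

\section{Three lemmas on regular sequences}

\subsection{Linear and bilinear sums}

Let $F$ be as in (A) or (B). Call a set \emph{negligible} if it meets each reduced
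class mod $r_i$ in $O(x^{1-\eta}/r_i)$ points, $i=1,2$. By Cauchy--Schwarz, the sum
of $|F|$ over such a set is $\ll x^{1-\eta+o(1)}$. So changes of size $x^{o(1)}$ on
it do not affect regularity.

The integers $m\le x^{1-\eta}$ form a negligible set. So does the set
$\mathcal E$ of $m\le x$ divisible by some $p^j>z$ with $j\ge2$, since it meets a
reduced class mod $r$ in $\ll xz^{-1/2}/r+\sqrt x$ points.

\begin{prop}\label{P1}
Let $\theta\le3/7$ and $D:=x^{1/2+\eta}$. Then
$\sum_{d\le D}\max_I|\sum_{l\in I}F(dl)|$, where $I$ runs over the subintervals of
$[1,x/d]$, satisfies the bound required in (A) or (B) respectively.
\end{prop}

\textbf{Proof.} Only $(d,k)=1$ matters. In case (A), expand $g_1,g_2$ into additive
characters. The sum is then bounded by a bilinear form in two vectors of norm
$\le1$, with matrix entries
\[
 \sum_{d\le D,\ (d,k)=1}\min\bigl(x/d,\|d\alpha\|^{-1}\bigr),\qquad
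 \alpha=\xi+\frac{u_1}{r_1}+\frac{u_2}{r_2}.
\]
By Schur's test and symmetry it suffices to bound the sum over $u_2$ for fixed
$u_1$. Put $\gamma:=r_2(\xi+u_1/r_1)$ and $Y:=x/r_2$. As $u_2$ varies, $d\alpha$
runs through $r_2$ equally spaced points mod $1$, of which the nearest to $0$ has
distance $\|d\gamma\|/r_2$. So the row sum is
\[
 \ll Dr_2\log x+r_2\sum_{d\le D}\min\bigl(Y/d,\|d\gamma\|^{-1}\bigr).
\]
Choose a reduced fraction with $s\le Y/P$ and $|\gamma-u/s|\le P/(sY)$. Then $s>P$,
because $\xi\in\mathfrak m$. By \cite[Lemma 2.2]{V} the last sum over $d$ is
$\ll(Y/s+D+s)\log x$. Hence the row sum is $\ll xP^{-1}\log x$.

In case (B), expand $G$ and $\langle G\rangle\one_{(m,r_1)=1}\one_{(m,r_2)=1}$ in the
same way, with $\xi=u/k$ and $\xi=0$. Since $F$ has mean zero, the terms with
$\alpha\in\Z$ cancel. For all other terms $d\alpha\notin\Z$. Now $\gamma$ is rational
with denominator $h\mid r_1$. If $h=1$, the row sum is $\ll Dr_2\log x$. If $h>1$,
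then $h\nmid d$, and there is the additional term
\[
 r_2\sum_{d\le D,\ h\nmid d}\|d\gamma\|^{-1}\ll r_2(D+r_1)\log x .
\]
Both bounds are $\ll x^{1-\delta}$. \hfill$\square$

\medskip
For a single modulus, splitting a bilinear sum into residue classes is a
standard device, see \cite{BP,S}. With two moduli we split each variable by a
different one.

\begin{prop}\label{P2}
Let $\lambda_1,\lambda_2\ll x^{o(1)}$, $L_1L_2\ll x$ and $Q\le L_1,L_2\ll x/(QP)$.
For $F$ as in (A),
\[
 \sum_{l_1\le L_1}\sum_{l_2\le L_2}\lambda_1(l_1)\lambda_2(l_2)F(l_1l_2)
 \ll x^{1+o(1)}P^{-1/2}.
\]
\end{prop}

\textbf{Proof.} Write $l_1=v_2+r_2i$ and $l_2=v_1+r_1j$, and fix the residues
$v_1,v_2$. Then $g_1(l_1l_2)=g_1(l_1v_1)$ depends only on $i$, and
$g_2(l_1l_2)=g_2(v_2l_2)$ only on $j$. The one factor linking $i$ and $j$ is
$e(k\xi ij)$.

Put $Y:=x/k$, $I:=L_1/r_2$ and $J:=L_2/r_1$, so that $IJ\ll Y$ and $I,J\ll Y/P$.
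Choose a reduced fraction with $s\le Y/P$ and $|k\xi-u/s|\le P/(sY)$. Again $s>P$.
The square of the norm of the matrix $(e(k\xi ij))$ is
\[
 \ll\sum_{0\le j\le J}\min\bigl(I,\|jk\xi\|^{-1}\bigr)
 \ll\Bigl(\frac{IJ}s+I+J+s\Bigr)\log x\ll\frac YP\log x .
\]
Moreover $\sum_{l_1,v_1}|\lambda_1(l_1)g_1(l_1v_1)|^2\ll x^{o(1)}r_1L_1$, and likewise
for the other variable. Cauchy--Schwarz in $v_1,v_2$ gives the bound
$x^{o(1)}(Y/P)^{1/2}(kx)^{1/2}$. \hfill$\square$

\subsection{Passing to characters}

In case (B) the phase $e(k\xi ij)$ is trivial, and the last argument gives nothing.
We then replace $e(um/k)$ by a multiplicative character. That characters are
additive on suitable subgroups $1+\ell\Z$ is a classical idea of Postnikov.

\begin{prop}\label{P3}
Let $F$ be formed as in (B), with any periods satisfying $k\le x$. For a finitely
supported sequence $f$ put
\[
 \Sigma_i:=\max_{\psi\,(k)}\ \sum_{\substack{\chi\,(r_i)\\ \psi\chi\ne\chi_0}}
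 \Bigl|\sum_mf(m)\psi\chi(m)\Bigr|,
\]
where $\psi$ and $\chi$ are Dirichlet characters. Then
$\sum_mf(m)F(m)\ll x^{o(1)}(\Sigma_1\Sigma_2)^{1/2}$.
\end{prop}

\textbf{Proof.} Let $q:=(r_1,r_2)$ and $\ell:=[r_1,r_2]$, so $k=q\ell$ divides
$\ell^2$. The map $t\mapsto1+\ell t$ embeds $\Z/q\Z$ into the units mod $k$. For each
unit $a$ mod $q$ there is therefore a character $\psi_a$ mod $k$ with
$\psi_a(1+\ell t)=e(uat/q)$.

If $m\equiv a\ (q)$ is a unit mod $k$, then $\psi_a(m+\ell)=\psi_a(m)e(u/q)$. So
$e(um/k)\overline{\psi_a}(m)$ has period $\ell$ on these $m$. By the Chinese Remainder
Theorem this function is a product of unimodular factors, one for each $p\mid k$.
The factor at $p$ has as a period the power of $p$ in $\ell$, which divides $r_1$ or
$r_2$. We absorb it into $g_1$ or $g_2$ accordingly and obtain
\[
 G=\sum_a\psi_a\,g_{1,a}\,g_{2,a},
\]
where $g_{i,a}$ has period $r_i$ and $|g_{i,a}(m)|=|g_i(m)|\one_{m\equiv a\,(q)}$.

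Expand $g_{i,a}=\sum_{\chi_i\,(r_i)}v_{i,a}(\chi_i)\chi_i$. By Parseval,
$\sum_a\|v_{i,a}\|_2^2\le r_i/\ph(r_i)$. Passing from $G$ to $F$ removes exactly the
terms with $\psi_a\chi_1\chi_2$ principal. For each $a$, Schur's test bounds the
remaining bilinear form by $\|v_{1,a}\|_2\|v_{2,a}\|_2(\Sigma_1\Sigma_2)^{1/2}$. Now
sum over $a$ by Cauchy--Schwarz. \hfill$\square$

\medskip
Thus only $\ph(r_i)$ characters occur at a time, although their conductors may be
as large as $r_1r_2$. The next bound is not affected by this.

\begin{prop}\label{P4}
Let $\lambda$ be of prime type, let $\chi$ be nonprincipal with modulus $\le x$, and
let $|\tau|\le x^{O(1)}$, $L\ll x$. Then
$\sum_{l\le L}\lambda(l)\chi(l)l^{i\tau}\ll x^{o(1)}L^{0.99}$.
\end{prop}

\textbf{Proof.} By (Z), the logarithmic derivative of $L(s,\chi)$ is $\ll\log x$ for
$\Re s\ge8/9$ and $|\Im s|\le x^{O(1)}$. Perron's formula gives
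$\sum_{l\le y}\Lambda(l)\chi(l)l^{i\tau}\ll y^{8/9}\log^2x$ for $y\ll x$. This settles
the case of the primes.

Let $\Pi(s):=\sum_l\varpi(l)\chi(l)l^{-s}$ with $\Re s\ge0.99$ and
$|\Im s|\le x^{O(1)}$. Estimate the terms $l\le\log^{20}x$ trivially and the others by
partial summation. This gives $\Pi(s)\ll(\log x)^{1/5}$. Hence
$|\Pi(s)^j/j!|\le e^{|\Pi(s)|}\le x^{o(1)}$ uniformly in $j$. Apply Perron's formula
and move the contour to $\Re s=0.99$. \hfill$\square$

\subsection{Proof of Lemma \ref{L2}}

We may add the conditions $x^{1-\eta}<m\le y$. Split the variables into dyadic
ranges. In each box that contributes, select one contributing factorization. Let
$X$ be its product, and use its groupings for the whole box.

Next remove the monomial conditions by Perron's formula, as in
\cite[Chapter 3]{Ha}. The monomials are integers of size $x^{O(1)}$. So each
condition can be written with its two sides differing by a factor at least
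$1+x^{-O(1)}$, and truncation at height $x^{O(1)}$ leaves a negligible error. The
cost is a factor $x^{o(1)}$ and twists $l_i^{i\tau_i}$ with $|\tau_i|\le x^{O(1)}$.

The subproduct in the hypothesis and its cofactor both have length between $Q$ and
$O(x^{1-\theta+\eta})$. So (A) follows from Proposition \ref{P2}.

For (B) we bound the sums $\Sigma_i$ of Proposition \ref{P3}. Put
$\vartheta:=\theta-\eps/2$, so that $r:=r_i\le X^\vartheta$, and define
\[
 w(t):=\frac t{2\vartheta-t}\quad(\vartheta/2\le t\le\vartheta),\qquad
 w(t):=1\quad(t\ge\vartheta).
\]
Let $A(\chi)=X^{-t}\sum_{l\ll X^t}\lambda(l)\chi(l)$, where $\lambda\ll x^{o(1)}$ and
$\vartheta/2\le t\ll1$. We claim that
\begin{equation}\label{mom}
 \sum_{\chi\,(r)}|A(\chi)|^{2/w(t)}\ll x^{o(1)} .
\end{equation}
By orthogonality and by (H), the number of $\chi$ with $|A(\chi)|\ge V$ is
\[
 \ll x^{o(1)}\bigl(V^{-2}+\min(V^{-2}X^{\vartheta-t},\,V^{-6}X^{\vartheta-2t})\bigr).
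\]
For $t\ge\vartheta$ the minimum is at most $V^{-2}$. For $t<\vartheta$ it is at most
the geometric mean with weights $(2t-\vartheta)/t$ and $(\vartheta-t)/t$, which is
$V^{-2/w(t)}$. Since $A\ll x^{o(1)}$, dyadic summation gives \eqref{mom}.

Let $A_1,A_2,A_3$ be the normalized character sums of the three groups, with $\psi$
absorbed into the coefficients. We combine them as in the theory of primes in short
intervals, see \cite[Chapter 7]{Ha}. For this we find an integer $j\ll1$ with
\begin{equation}\label{sig}
 \sigma:=w(t_1)+w(t_2)+\frac{w(jt_3)}j\ge2+\delta .
\end{equation}

\textbf{Case (i).} Put $\theta':=\theta-\eta>\vartheta$, and let $j\ge1$ be an integer
nearest to $\theta'/t_3$. Then $|jt_3-\theta'|\le t_3/2$, and both $t_2$ and $jt_3$ are
at least $\theta'-t_3/2\ge\vartheta/2$. We have
\[
 w(t_1)=1,\qquad \frac{w(jt_3)}j\ge\frac{2t_3}{2\theta'+t_3},\qquad
 w(t_2)\ge\frac{2\theta'-t_3}{2\theta'+t_3}+\delta .
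\]
The gain $\delta$ comes from $\vartheta<\theta'$ and $t_3\ge\eta$. Adding these gives
\eqref{sig}.

\textbf{Case (ii).} Take $j=3$, so the last term in \eqref{sig} is $1/3$. If
$\max(t_1,t_2)\ge\vartheta$, then $w(t_1)+w(t_2)\ge1+w(12/35)\ge5/3+\delta$.
Otherwise $t_1+t_2\ge4/5$ and convexity give $w(t_1)+w(t_2)\ge2w(2/5)>7/4$.

\medskip
Apply \eqref{mom} to $A_1$, $A_2$ and $A_3^j$. H\"older's inequality yields
$\sum_\chi|A_1A_2A_3|^{2/\sigma}\ll x^{o(1)}$. The third group contains a variable of
size $\gg X^{\eta/\nu}$. So $A_3(\chi)\ll x^{-\delta}$ whenever $\psi\chi\ne\chi_0$, by
Proposition \ref{P4}. Therefore
\[
 \Sigma_i\ll X\,x^{o(1)}\,x^{-\delta(1-2/\sigma)},
\]
and (B) follows. \hfill$\square$

\subsection{Proof of Lemma \ref{L3}}

The sequence $1*\sum_{j\ge0}(-1)^j\varpi_j$ has the Dirichlet series
$\exp\bigl(\sum_{p^j>z}p^{-js}/j\bigr)$. It therefore takes values in $[0,1]$ and
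agrees with $\Psi$ on $[1,x]\setminus\mathcal E$. So we may replace $\Psi(m)N(m)$ by
\[
 \sum_{j\ll\log x}\frac{(-1)^j}{j!}\sum_{m=de_1\cdots e_jl}\varpi(e_1)\cdots\varpi(e_j),
\]
where $d=p_1\cdots p_\nu<\sqrt m$, all $p_i>z$, and the given conditions hold.

Consider first the terms with $de_1\cdots e_j\le x^{1/2+\eta}$. When the other
variables are fixed, $l$ runs over an interval. The total weight of each value of
$de_1\cdots e_j$ is $\ll x^{o(1)}$. So Proposition \ref{P1} applies.

In any other term let $i\ge1$ be least with $de_1\cdots e_i\ge\sqrt m$. Then
$e_i\cdots e_j>x^\eta$, so there is a least $i'\ge i$ with $e_i\cdots e_{i'}>x^\eta$.
Write this last product as $m^{t_3}$. It is at most $x^\eta z$, so for $m>x^{1-\eta}$
\[
 \eta\le t_3\le1-2\theta+2\eta\le\theta+2\eta .
\]
The two remaining products $de_1\cdots e_{i-1}$ and $e_{i'+1}\cdots e_jl$ are at most
$\sqrt m$. Call the larger $m^{t_1}$ and the smaller $m^{t_2}$. Then
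\[
 t_1\ge\frac{1-t_3}2\ge\theta-\eta,\qquad
 t_2+\frac{t_3}2=1-t_1-\frac{t_3}2\ge\frac{1-t_3}2\ge\theta-\eta .
\]

Fix one of the $O(\log^3x)$ triples $(j,i,i')$. Keep $e_i$ and $e_{i'}$, and merge the
other $e$'s into three blocks: before, between and after them. If the blocks have
$j_1,j_2,j_3$ members, they carry the weights $\varpi_{j_1},\varpi_{j_2},\varpi_{j_3}$,
with a scalar factor $j_1!j_2!j_3!/j!\le1$ left over. There are now at most nine
variables, and the conditions defining $i$ and $i'$ are monomial in them. Lemma
\ref{L2}(i) completes the proof. \hfill$\square$

\subsection{Proof of Lemma \ref{L4}}

Under GRH we have, for $y\le x$, $|\beta|\le1$ and $\chi$ of modulus $\le x$, the
classical estimate
\begin{equation}\label{grh}
 \sum_{m\le y}f_0(m)\chi(m)e(\beta m)=\one_{\chi=\chi_0}\sum_{m\le y}e(\beta m)
 +O\bigl(x^{1/2+o(1)}(1+|\beta|x)^{1/2}\bigr).
\end{equation}
It follows from the explicit formula. By the derivative tests, a zero
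$1/2+i\gamma$ contributes $\ll x^{1/2}(1+|\gamma|)^{-1/2}$, and
$\ll x^{1/2}/|\gamma|$ once $|\gamma|>4\pi|\beta|x$.

With $\beta=0$, Proposition \ref{P3} gives (B), since
$\Sigma_i\ll x^{1/2+\eta+o(1)}Q$.

For (A) put $Y:=x/k\ge x^{2\eps}$. Dirichlet's theorem for $k\xi$ gives
\[
 \xi=\frac u{sk}+\beta,\qquad(u,s)=1,\quad s\le\sqrt Y,\quad s|\beta|x\le\sqrt Y .
\]
Restrict $g_1$ to the units mod $sr_1$. Apply Proposition \ref{P3} with the periods
$sr_1,r_2$ to the sequence $f_0(m)e(\beta m)$, $m\le y$. By \eqref{grh} the sum in (A)
equals $\langle G\rangle\sum_{m\le y}f_0(m)e(\beta m)$ up to an error
\[
 \ll x^{o(1)}\bigl(skx(1+|\beta|x)\bigr)^{1/2}\ll x^{1+o(1)}Y^{-1/4},
\]
which is acceptable.

Fix a unit $b$ mod $k$ and sum $e(um/(sk))$ over the units $m$ mod $sk$ with
$m\equiv b\ (k)$. If $(m,s)=1$ is detected by a M\"obius sum over $d\mid s$, only
$d=s$ can survive, so this sum has modulus $\le1$. Hence
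$|\langle G\rangle|\le k/\ph(sk)\ll x^{o(1)}/s$. By \eqref{grh} the remaining term is
\[
 \ll\frac{x^{o(1)}}s\Bigl(\frac x{1+|\beta|x}+x^{3/4}\Bigr).
\]
As $\xi\in\mathfrak m$, we have $s>P$ or $|\beta|x>P$, and (A) follows. \hfill$\square$

\section{Proof of Theorem \ref{T3}}

By dyadic subdivision down to $x^{1-\eps}$, with a smaller $\eps$, it suffices to treat
$x/2<n\le x$. Take $f=\rho\log$, or $f=f_0$ under GRH. We use the notation of
Section 2 with $r_1=r_2=q$ and $b_1=a_1$. For $n\equiv a_1+a_2\ (q)$, a representation
exists as soon as $\int_0^1S_1T\,e(-n\alpha)\,d\alpha>0$. Write $T=T^*+E$.

Averaging over the shifts $u/q$, we may replace $E$ in this integral by
\[
 \frac1q\sum_{u\,(q)}e(-a_2u/q)\,E(\alpha+u/q).
\]
This function is bounded by $\Delta/q$, by \eqref{op} with
$v_1(u)=v_2(u)=e(-a_2u/q)/q$. By Bessel's inequality, the contribution of $E$ exceeds
$xP^{-1/4}/q$ for at most $x^{1+o(1)}P^{-1/2}/q$ values of $n$.

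In the contribution of $T^*$ write the squarefree denominators as $h=sd$, with
$d\mid q$, $(s,q)=1$ and $s\le P$. For $p\equiv a_1\ (q)$ we have $c_d(p-n)=\mu(d)$, so
the sum over $d$ gives the factor $q/\ph(q)$. By \eqref{pnt} for the moduli $qs$, the
contribution is
\[
 \frac q{\ph(q)^2}\sum_{\substack{s\le P\\ (s,q)=1}}\frac{\mu^2(s)c_s(n)}{\ph(s)^2}
 \int_{-P/x}^{P/x}T(\beta)M(\beta)e(-n\beta)\,d\beta+O\Bigl(\frac x{qP}\Bigr).
\]
The sum over $s$ equals $\prod_{p\nmid q}(1+c_p(n)/(p-1)^2)+O(x^{o(1)}/P)$, which is
$\gg1$ for even $n$. The usual estimate for the sine integral gives
\[
 \int_{-P/x}^{P/x}M(\beta)e(-v\beta)\,d\beta
 =\one_{1\le v\le x}+O\Bigl(\frac x{x+P|v|}+\frac x{x+P|x-v|}\Bigr).
\]
So the integral involving $T$ is $\sum_{m<n}f(m)+O(x^{1+o(1)}/P)$. This is $\gg x$, by
Lemma \ref{L1} or the prime number theorem. Thus $T^*$ contributes $\gg x/q$, and
Theorem \ref{T3} follows. \hfill$\square$

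\end{document}
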